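# Optimization of high-order harmonic generation with vanishing ionization: The growth law of the globally optimal yield

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest high-harmonic yield that a band-limited field can extract from a one-dimensional soft-core atom is determined up to a logarithmic factor. The atom, the yield functional and the boundary conditions on the field are those of Schaefer and Kosloff, whose numerically optimized pulses ionize 6–8% of the atoms. The duration of the field is left free. We prove that no field of fluence $\Phi$ gives an above-threshold yield larger than a constant times $1+\Phi$. We then construct fields whose yield at a selected frequency is at least $\Phi$ divided by a power of $\ln\Phi$. Their ionization probability and peak intensity both tend to zero. Thus an arbitrarily strict restriction of ionization does not change the growth exponent of the optimal yield. Both odd and even harmonics are covered. The results are analytical, and the construction is asymptotic in $\Phi$.

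## I. Introduction

An atom in an intense laser field radiates at high multiples of the laser frequency [1]. This process, high-harmonic generation (HHG), is a standard source of coherent extreme-ultraviolet light. It consumes a large pulse energy, and it turns part of the medium into plasma. In the three-step model [2] the second cost seems unavoidable, since ionization is the first step of the emission.

Two kinds of search have been used to reduce these costs:

1. *Learning algorithms*, from adaptive pulse shaping [3] to recent Bayesian optimization of the gas and laser parameters [4].
2. *Optimal control theory*, in which a functional of the single-atom spectrum is maximized [5–8].

Ref. [6] raised the yield and the cutoff at fixed fluence, and Ref. [7] treated many-electron atoms. The closest study is that of Schaefer and Kosloff [8], who restricted the band, the energy and the permanent ionization together. They enhanced harmonics 13, 14, 15 and 17 of a model atom, with 6–8% ionization. They also reported that significant HHG required some permanent ionization. Recent simulations likewise find that enhanced emission generally accompanies ionization resonances [9].

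Numerical searches leave two questions open. How large can the yield be? How much of it is lost when the allowed ionization tends to zero? Rigorous bounds are known for ionization probabilities [10], but we know of none for this optimization problem.

The present paper answers both questions at large fluence, up to a logarithmic factor. For the targets of Ref. [8], the yield can be made arbitrarily large while the ionization is made arbitrarily small.

Several ingredients are borrowed:

- We work in the Kramers–Henneberger frame [11].
- A Rydberg electron far from the core is known to resist ionization by short pulses [12]. HHG from Rydberg states in the tunneling regime was studied in Ref. [13].
- Bound states are steered by resonant averaging [14]. For control in the presence of a continuum, without a band restriction, see Ref. [15].
- Randomized delays imitate projections, as in Ref. [16].
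- The upper bound uses Kato's smoothing theorem [17] and an energy method for resolvent estimates [18].

The paper is organized as follows. Sec. II formulates the problem and states the two theorems. Sec. III constructs the fields, Sec. IV applies the theorems to selected harmonics, and Sec. V concludes. The longer derivations are given in the appendices. Atomic units are used.

## II. Theory

### A. The system and the target functional

Let $\langle x\rangle=\sqrt{1+x^2}$. Up to an additive constant, the Hamiltonian of Ref. [8] is

$$H(t)=H_0-x\epsilon(t),\qquad H_0=\tfrac12p^2+V,\qquad V(x)=-1/\langle x\rangle .$$

The operator $H_0$ has simple eigenvalues $E_0<E_1<\dots$, which accumulate at zero, and no positive eigenvalues. The eigenfunction $\varphi_l$ is real, with $l$ nodes and parity $(-1)^l$. The initial state is $\psi(0)=\varphi_0$.

The ionization potential is $I_p=-E_0\approx0.67$, and $E_1-E_0\approx0.395$ [8]. The theorems use these numbers only through

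$$E_1-E_0>I_p/2. \tag{1}$$

The yield is defined by the stationary acceleration $F(t)=-\langle\psi|V'|\psi\rangle$:

$$J_{max}=\frac12\int_0^\infty f_C(\nu)\bar F^2(\nu)\,d\nu,\qquad \bar F(\nu)=\sqrt{\frac2\pi}\int_0^TF(t)\cos\nu t\,dt .$$

The filter satisfies $0\le f_C\le1$. It is at least $1/2$ near the target frequency $\Omega$, and it vanishes below some $\Omega_->I_p$.

(*Remark:* The Gaussian filters of Ref. [8] are smaller than $e^{-50}$ below $\nu=0.68$. We cut off this tail. Theorem 2 also holds without the cut, since the tail only increases $J_{max}$.)

### B. Restrictions on the driving field

Fix a band $B=[\omega_-,\omega_+]$ with $\omega_->0$. A field on $[0,T]$ is *admissible* if

$$\epsilon(t)=\sum_{j\pi/T\in B}c_j\cos\frac{j\pi t}{T},\qquad \epsilon(0)=\epsilon(T)=0 .$$

This is the cosine series of Ref. [8], with the band imposed as a hard constraint. The duration $T$ is arbitrary. The fluence and the permanent ionization probability are

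$$\Phi[\epsilon]=\int_0^T\epsilon^2dt,\qquad P=1-\sum_l|\langle\varphi_l|\psi(T)\rangle|^2 .$$

The dynamics takes place on the whole line, without absorbing boundaries.

### C. Bounds on the optimal yield

**Theorem 1.** There is a constant $K$, depending only on $\omega_-$ and $\Omega_-$, such that every admissible field satisfies

$$J_{max}\le K\,(1+\Phi[\epsilon]).$$

**Theorem 2.** Suppose that the interior of $B$ contains three frequencies:

1. the binding energy $|E_h|$ of some level $h\ge1$;
2. $\Delta/m$, where $\Delta=E_h-E_0$, $m\ge\max(h,2)$ and $m-h$ is even;
3. $\omega=\Omega/n$, where $n$ is odd.

Then there are constants $c,C>0$ such that, for every sufficiently large $\Phi$, some admissible field of fluence at most $\Phi$ satisfies

$$J_{max}\ge\frac{c\,\Phi}{(\ln\Phi)^{16n+20}},\qquad P\le1-|\langle\varphi_0|\psi(T)\rangle|^2\le\Phi^{-1/(m+1)},\qquad \max|\epsilon|\le\frac{C}{(\ln\Phi)^3}.$$

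Theorem 1 is proved in Appendix A and Theorem 2 in Sec. III. The hypotheses are verified in Sec. IV. Below, $C$ denotes a constant independent of $T$, $\Phi$ and the large parameters $M,N$.

## III. Analytical methods

### A. Dynamics

Let $\ddot a=\epsilon$, and write $\psi(t,x)=\exp(i\dot ax-\frac i2\int\dot a^2dt)\,\Psi(t,x-a)$. Then

$$i\partial_t\Psi=(H_0+W)\Psi,\qquad W=V(x+a)-V(x),\qquad F=-\langle\Psi|V'(x+a)|\Psi\rangle .$$

Since $|\langle x+a\rangle-\langle x\rangle|\le|a|$, we have

$$|\langle x\rangle W|\le|a|. \tag{2}$$

Since $|V'|\le1$, Duhamel's formula shows that changing $a$ by $\delta a$ changes the propagator by at most $\int|\delta a|\,dt$.

We first work on the whole time axis. A *pulse* is a real function $a(t)=O(t^{-4})$ whose spectrum lies in the interior of $\pm B$. Its fluence is at most $\omega_+^4\int a^2$. By Bernstein's inequality, its peak field is at most $\omega_+^2\sup|a|$. Let $S[a]$ be the interaction-picture propagator from $-\infty$ to $\infty$. Three rules will be used.

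1. *Concatenation.* A finite sum of time-shifted pulses is a pulse. As the gaps grow, the overlapping tails vanish in $L^1$. The evolution therefore tends to that of the isolated pulses with free evolution between them. The fluences add, and the peak field tends to the largest individual one.

2. *Recurrence.* By Dirichlet's approximation theorem, there are arbitrarily long gaps over which free evolution is arbitrarily close to the identity on a given finite set of bound states.

3. *Energy conservation.* Expand $S[\lambda u]=\sum_p\lambda^pS_p$, and let $\Sigma_p$ be the set of sums of $p$ frequencies of $u$. In the Dyson series, measure all times from the latest one. Then $S_p$ is a superposition of terms
$$\int dt\;u(t-\sigma_1)\cdots u(t-\sigma_p)\,e^{iH_0t}\mathcal K(\sigma)e^{-iH_0t} \tag{3}$$
with bounded $\mathcal K$. The scalar product of the $u$'s has its spectrum in $\Sigma_p$. Hence $S_p\varphi_l$ contains only energies in $E_l+\Sigma_p$. For even $p$, $S_p$ also preserves parity.

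### B. The elementary pulses

The emitter is a bound electron at a large distance $R$ from the core, quivering in the anharmonic Coulomb tail. Its $n$th harmonic decreases as a power of $R$, whereas its ionization decreases faster than any power. The emission can therefore be repeated very many times.

Let $M$ be a large even integer, and put

$$R=M^5,\qquad \tau=\frac{12M^2}{\omega_-},\qquad s(t)=\left[\frac{\sin(3t/\tau)}{3t/\tau}\right]^M .$$

The envelope $s$ lies in $[0,1]$ and tends to $1$ pointwise as $M\to\infty$. Its Fourier transform is nonnegative and is supported in $|\nu|\le\omega_-/(4M)$. Moreover,

$$\int s\,dt\le CM^2,\qquad \int_{|t|>\tau}s\,dt\le Ce^{-M}. \tag{4}$$

Let $\Pi$ project on the finitely many levels in $[-\frac3{2R},-\frac1{2R}]$. Let $\mathcal R$ be the span of those whose parity is opposite to that of $\varphi_h$.

**Lemma 1 (rotations; Appendix C).** Let $M$ be large, $y\in\mathcal R$ a unit vector, and $\theta>0$. There are pulses of arbitrarily small fluence and peak field for which $S$ is arbitrarily close, on $\mathrm{span}(\varphi_0,\varphi_h,\mathcal R)$, to

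$$\exp\big[\theta\,(|y\rangle\langle\varphi_h|-|\varphi_h\rangle\langle y|)\big].$$

These rotations fix $\varphi_0$. They can take $\varphi_h$ to any unit vector of $\mathcal R$. They can also take any vector of $\mathrm{span}(\varphi_h,\mathcal R)$ to a multiple of $\varphi_h$.

**Lemma 2 (a protected state; Appendix D).** For large $M$ there is a unit vector $\xi\in\mathcal R$ with the following property. Let $u=sv$, where $v$ is a real trigonometric polynomial with $|v|\le1$, and let $0<\lambda\le M^{-3}$. Then

$$\|(1-\Pi)S[\lambda u]\xi\|\le Ce^{-M}. \tag{5}$$

If $\Sigma_p$ avoids $[-1/R,1/R]$ for all odd $p\le p_0$, then also

$$\mathrm{dist}(S[\lambda u]\xi,\mathcal R)\le Ce^{-M}+C(\lambda M^2)^{p_0+1}. \tag{6}$$

To measure the emission, fix $0<b<\omega/4$ with $f_C\ge1/2$ on $[\Omega-b,\Omega+b]$. Fix a real even Schwartz function $\rho$ with $\int\rho=1$ and spectrum in $(-b,b)$. Put $w(t)=\rho(t)\cos\Omega t$.

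**Lemma 3 (emission; Appendix D).** For the pulse $a=M^{-3}s(t)\cos\omega t$ and the incoming state $\xi$, we have $\mathrm{dist}(S[a]\xi,\mathcal R)\le Ce^{-M}$ and

$$\int Fw\,dt=(1+o(1))\,Z,\qquad Z=(n+1)\,2^{-n}M^{-8n-10}.$$

**Lemma 4 (emptying the ground state; Appendix E).** Let $N$ be large, and let $M$ be the least even integer not below $2\ln N$. There is a pulse of fluence at most $N$ and peak field at most $CM^{-3}$ such that

$$1-|\langle\varphi_h|S|\varphi_0\rangle|\le CM^{4m+6}N^{-1/m}.$$

### C. The full field: proof of Theorem 2

Put $N=\lfloor\Phi/4\rfloor$ and take $M$ as in Lemma 4. We concatenate three stages.

1. *Preparation.* Apply the pulse of Lemma 4.
2. *Emission.* Repeat the following cycle $N$ times, with recurrence gaps. Rotate $\varphi_h$ to $\xi$, apply the pulse of Lemma 3, and rotate the component in $\mathcal R$ back to $\varphi_h$. For large $M$, each cycle has fluence below $1$ and restores $\varphi_h$ with error at most $Ce^{-M}$.
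3. *Return.* Apply the first pulse reversed in time. Since the Hamiltonian is real, time reversal replaces $S$ by its transpose. This pulse therefore takes $\varphi_h$ to $\varphi_0$ with the accuracy of Lemma 4.

By unitarity the errors at most add. Up to a phase, the state before each emission pulse and the final state are within

$$\kappa=CM^{2m+3}N^{-1/(2m)}+CNe^{-M}$$

of the intended ones. Since $e^{-M}\le N^{-2}$, we have $\kappa^2=o(\Phi^{-1/(m+1)})$ and $\kappa=o(Z)$. The first relation gives the ionization bound. The fluence is at most $3N+1$, and the peak field is at most $CM^{-3}$.

Let $t_1,\dots,t_N$ be the centers of the emission pulses, and put $w_N(t)=\sum_kw(t-t_k)$. An error $\kappa$ in the state changes $F$ by at most $2\kappa$. For sufficiently long gaps, Lemma 3 therefore gives

$$\int Fw_N\,dt\ge NZ/2,\qquad \|w_N\|_2^2\le2N\|w\|_2^2 .$$

Appendix F converts the pulse into admissible fields on $[0,T]$. As $T\to\infty$, the fluence, the peak field and the final ground-state population converge to those above, and

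$$\liminf_{T\to\infty} J_{max}\ge\frac{\left(\int Fw_N\,dt\right)^2}{8\|w_N\|_2^2}. \tag{7}$$

The right side is at least a constant times $NZ^2$, and hence at least a constant times $\Phi(\ln\Phi)^{-16n-20}$. ∎

## IV. Results

### A. The choice of the band

The source filter of Ref. [8] is a Gaussian centered at $\omega_0=0.06$, with standard deviation $0.01$. We consider two bands.

**The band $[0.04,0.08]$.** For $x>0$,

$$0<V(x)+\frac1x=\frac1{x\langle x\rangle(\langle x\rangle+x)}\le\frac1{x(1+2x^2)}\le\frac3{8x^2}.$$

The odd levels therefore lie between the radial hydrogen levels of angular momenta $0$ and $1/2$. For the third odd level this gives

$$0.0408<\frac1{2(3.5)^2}\le|E_5|\le\frac1{18}<0.0556 .$$

We may take $h=5$ and $m=9$, since $\Delta/9\approx0.069$. The intervals $(0.04n,0.08n)$ with odd $n\ge3$ cover $(0.12,\infty)$. Hence Theorem 2 applies to *every* target $\Omega>I_p$, with $P\le\Phi^{-1/10}$.

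**The band $[0.059,0.065]$.** The published value $E_4\approx-0.0635$ [19] allows $h=4$ and $m=10$, with $\Delta/10\approx0.0606$. Harmonics 13, 15 and 17 of $\omega_0$ are obtained with $\omega=\omega_0$. The even harmonic 14 is obtained with $n=13$ and $\omega\approx0.0646$.

Thus all four targets of Ref. [8] are reached with a relative bandwidth of 10%, and with $P\le\Phi^{-1/11}$. The spectral wings, which were important for the optimized 13th-harmonic pulse of Ref. [8], are not used.

### B. Maximization of selected harmonics

Let $Y(\Phi,\eta)$ be the supremum of $J_{max}$ over admissible fields with fluence at most $\Phi$ and $P\le\eta$. The two theorems give the following.

**Corollary.** In each of the cases above, and for every $0<\eta\le1$,

$$\frac{c\,\Phi}{(\ln\Phi)^{16n+20}}\le Y(\Phi,\eta)\le K(1+\Phi)$$

for all sufficiently large $\Phi$. In particular,

$$\lim_{\Phi\to\infty}\frac{\ln Y(\Phi,\eta)}{\ln\Phi}=1 .$$

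The value $\eta=1$ imposes no restriction. Any restriction of ionization therefore costs at most a power of $\ln\Phi$ in yield. Table I compares this with Ref. [8].

| | Ref. [8] | Present work |
|---|---|---|
| Targets | Harmonics 13, 14, 15, 17 | Every $\Omega>I_p$ |
| Yield | $6.97\times10^{-3}$ (harmonic 13) | $\Phi^{1-o(1)}$, unbounded |
| Ionization | 6–8% | At most $\Phi^{-1/10}$ |
| Optimality | Local, numerical | Global, up to a power of $\ln\Phi$ |
| Resources | $T=1000$, $\Phi\approx1$ (harmonic 13) | $T,\Phi\to\infty$ |

*Table I. Comparison with Ref. [8], for the band $[0.04,0.08]$.*

### C. Limitations

1. The logarithmic power is large, and the constants have not been evaluated. We do not obtain a better pulse at $T=1000$ and $\Phi\approx1$, or a better value of the penalized functional at the penalty factor of Ref. [8].
2. The construction gives no upper bound on $T$. Long durations are unavoidable for large yields, since $|V'|^2\le4/27$ implies $J_{max}\le2T/27$.
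3. The electron stays bound, but its distance from the core grows as $(\ln\Phi)^5$. An absorber at a fixed distance would count it as ionized.
4. Lower harmonics are not suppressed. As in Ref. [8], the model is one-dimensional and has no decoherence.

## V. Conclusion

The globally optimal yield of a selected above-threshold harmonic grows linearly with the fluence, up to a logarithmic factor. This growth is attained by weak band-limited fields that return the atom to its ground state with probability tending to one. The need for permanent ionization found numerically in Ref. [8] therefore disappears when enough time and energy are available.

It remains open whether the logarithmic loss is necessary, how short the fields can be, and whether the construction extends to three dimensions.

## Appendix A: The derivation of the upper bound

### 1. A resolvent estimate

Let $(H_0-E-i\gamma)u=f$, where $E\ge E_*>0$ and $0<|\gamma|\le1$. Put $\mathcal E=\frac12|u'|^2+(E-V)|u|^2$. Then

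$$\mathcal E'=-2\,\mathrm{Re}\,[\bar u'(f+i\gamma u)]-V'|u|^2 .$$

We have $|u|^2\le\mathcal E/E$ and $\int|V'|=2$. Gronwall's inequality gives

$$\sup\mathcal E\le2e^{2/E}\Big(\int|f||u'|+|\gamma|\,\|u\|\|u'\|\Big).$$

Put $I=\int|f||u|$. The imaginary and real parts of $\langle u|f\rangle$ give $|\gamma|\|u\|^2\le I$ and $\frac12\|u'\|^2\le(E+1)\|u\|^2+I$. Hence $|\gamma|\|u\|\|u'\|\le\sqrt{2E+4}\,I$.

It follows that $\sup\mathcal E\le C\|f\|_1\sup\sqrt{\mathcal E}$. Therefore

$$\|\langle x\rangle^{-1}u\|\le C\|u\|_\infty\le C\|f\|_1\le C\|\langle x\rangle f\|,$$

with constants depending only on $E_*$. For $|\gamma|>1$ the bound $\|\langle x\rangle^{-1}u\|\le\|\langle x\rangle f\|$ is immediate.

### 2. The high energies

Put $e_*=(\Omega_--I_p)/2$. Let $\chi=\chi(H_0)$ be a smooth step that equals $0$ below $e_*/2$ and $1$ above $e_*$. On the spectrum, $1-\chi$ agrees with a smooth function of compact support. By the Helffer–Sjöstrand formula $[x,\chi]$ is bounded, and so is $\langle x\rangle\chi\langle x\rangle^{-1}$.

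Use the preceding estimate for $\mathrm{Re}\,z\ge e_*/4$ and the spectral theorem otherwise. This gives

$$\sup_{z\notin\mathbb R}\|\langle x\rangle^{-1}\chi^j(H_0-z)^{-1}\langle x\rangle^{-1}\|<\infty,\qquad j=1,2. \tag{A1}$$

Kato's theorem [17] states that a uniform bound on $A(H_0-z)^{-1}A^\dagger$ implies $\int\|Ae^{-iH_0t}f\|^2dt\le C\|f\|^2$. With $A=\langle x\rangle^{-1}\chi$, it controls the free term of Duhamel's formula for $A\Psi$.

By Plancherel's theorem in time, the case $j=1$ of (A1) bounds the integral term by the $L^2$ norm of $\langle x\rangle W\Psi$. Using (2), we obtain

$$\int_0^T\|\langle x\rangle^{-1}\chi\Psi\|^2dt\le C(1+\|a\|_2^2), \tag{A2}$$

where $\|a\|_2$ is the norm in $L^2(0,T)$.

### 3. The low energies

Let $Q$ be a bounded operator that acts within the spectral subspace $[E_0,e_*]$. Let $\mathcal N(Q)$ be the $L^2$ norm, over $\nu\ge\Omega_-$, of $\int_0^T\langle\Psi|Q|\Psi\rangle e^{i\nu t}dt$.

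Integrate by parts, using $\frac d{dt}\langle Q\rangle=i\langle[H_0,Q]\rangle+i\langle[W,Q]\rangle$. The boundary terms are at most $2\|Q\|/\nu$, so

$$\mathcal N(Q)\le\Omega_-^{-1}\mathcal N([H_0,Q])+C\|Q\|(1+\|a\|_2).$$

The commutator acts within the same subspace, and $\|[H_0,Q]\|\le(I_p+e_*)\|Q\|$. Since $I_p+e_*<\Omega_-$, iteration gives a convergent geometric series. The remainder tends to zero because $\mathcal N(Q)\le\sqrt{2\pi T}\|Q\|$. Hence

$$\mathcal N(Q)\le C\|Q\|(1+\|a\|_2). \tag{A3}$$

### 4. Proof of Theorem 1

Take $a=-\sum_jc_j(j\pi/T)^{-2}\cos(j\pi t/T)$. By orthogonality, $\|a\|_2^2\le\Phi[\epsilon]/\omega_-^4$.

Put $Q=(1-\chi)V'(1-\chi)$. Since $|V''|\le1$ and $|V'|\le\langle x\rangle^{-1}$,

$$|F+\langle\Psi|Q|\Psi\rangle|\le|a|+2\|\langle x\rangle^{-1}\chi\Psi\| .$$

Equations (A2) and (A3), with Plancherel's theorem, now give

$$J_{max}\le\frac1\pi\int_{\Omega_-}^\infty\Big|\int_0^TFe^{i\nu t}dt\Big|^2d\nu\le K(1+\Phi[\epsilon]).\qquad∎$$

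## Appendix B: The transition amplitudes

### 1. One-photon amplitudes

Put $d_{kl}=\langle\varphi_k|V'|\varphi_l\rangle=(E_k-E_l)^2\langle\varphi_k|x|\varphi_l\rangle$.

*First, $d_{l+1,l}\ne0$.* The Wronskian $\mathcal W=\varphi_l\varphi_{l+1}'-\varphi_l'\varphi_{l+1}$ satisfies $\mathcal W'=-2(E_{l+1}-E_l)\varphi_l\varphi_{l+1}$. Its critical points are the nodes of the two functions. These nodes interlace, so $\mathcal W$ has the same sign at all of them. Since $\mathcal W$ vanishes at infinity, it never changes sign. Integration by parts gives $2(E_{l+1}-E_l)\langle\varphi_{l+1}|x|\varphi_l\rangle=\int\mathcal W\neq0$.

*Second, $d_{lh}\neq0$ for all large $l$ of parity opposite to $h$.* Let $u_E$ be the solution of $H_0u=Eu$ with this parity and with fixed nonzero Cauchy data at $x=0$. It is entire in $E$ and grows at most as $\exp[(\sqrt{2|E|}+o(1))|x|]$. The function $\varphi_h$ decays as $\exp[-(\sqrt{2|E_h|}-o(1))|x|]$.

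Hence $\int u_EV'\varphi_h\,dx$ is analytic in the disc $|E|<|E_h|$. It is nonzero at $E_{h+1}$, so its zeros cannot accumulate at $E=0$. This proves the claim.

### 2. The multiphoton amplitude

For $k\ge1$ and $\nu_1+\dots+\nu_r=E_k-E_0$, define

$$\mathcal A_k^{(r)}(\nu)=\sum\langle\varphi_k|V^{(|b_j|)}G(b_1\cup\dots\cup b_{j-1})\cdots V^{(|b_2|)}G(b_1)V^{(|b_1|)}|\varphi_0\rangle .$$

The sum runs over ordered partitions $(b_1,\dots,b_j)$ of $\{1,\dots,r\}$. Here $V^{(q)}$ is the $q$th derivative of $V$, and $G(b)=(E_0+\sum_{i\in b}\nu_i-H_0)^{-1}$. The amplitude is meromorphic on the convex domain where all these energies have negative real parts.

*Claim.* If $l=k\pm1\ge1$ and $\mathcal A_l^{(r-1)}\not\equiv0$, then $\mathcal A_k^{(r)}\not\equiv0$.

Consider the hyperplane $\nu_r=E_k-E_l$. It meets the domain, for instance where $\nu_1=\dots=\nu_{r-1}$. On this hyperplane:

- $G(\{1,\dots,r-1\})$ has a pole at $E_l$.
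- $G(\{r\})$ is regular, because $0<|E_k-E_l|<|E_1|<E_1-E_0$ by (1).
- Every other intermediate energy is nonconstant, so its resolvent is regular at generic points.

The residue is therefore $\pm d_{kl}\mathcal A_l^{(r-1)}\not\equiv0$, which proves the claim.

Start from $\mathcal A_1^{(1)}=d_{10}\ne0$. Climb one level at a time to $(m+h)/2$, and then descend to $h$. This gives $\mathcal A_h^{(m)}\not\equiv0$.

We can consequently fix real $\boldsymbol\omega=(\omega_1,\dots,\omega_m)$, with entries close to $\Delta/m$ and sum $\Delta$, such that:

- **(a)** $\mathcal A_h^{(m)}(\boldsymbol\omega)\ne0$.
- **(b)** For $\ell\in\mathbb Z^m$ with $\sum|\ell_i|\le m$, the energy $E_0+\ell\cdot\boldsymbol\omega$ is negative. It is an eigenvalue only for $\ell=0$ and $\ell=(1,\dots,1)$.

Indeed, negativity holds near the equal split, and $\ell=-(1,\dots,1)$ gives an energy below $E_0$. The remaining requirements exclude only a set of measure zero.

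## Appendix C: Proof of Lemma 1

For the levels $l$ of $\mathcal R$, put $\nu_l=E_l-E_h$. For large $M$ these frequencies lie in the interior of $B$, and $d_{lh}\ne0$.

Let $k$ be $0$, $h$ or a level of $\mathcal R$. For large $M$, the only eigenvalues among the numbers $E_k\pm\nu_l$ are $E_h+\nu_l$ and $E_l-\nu_l$. There are two cases to check:

- The sequences $E_0\pm\nu_l$ and $E_h-\nu_l$ converge strictly monotonically to negative limits, where eigenvalues do not accumulate.
- For $k$ in $\mathcal R$, $E_k+\nu_l$ is positive, while $E_k-\nu_l=E_h+(E_k-E_l)$ is within $1/R$ of $E_h$.

Put $u=\sum_l(c_le^{-i\nu_lt}+\text{c.c.})$, with $c_ld_{lh}=i\langle\varphi_l|y\rangle$. Apply $a=\lambda u$ on $[0,\theta/\lambda]$. The interaction Hamiltonian is $\lambda X(t)+O(\lambda^2)$, where $X(t)=u(t)e^{iH_0t}V'e^{-iH_0t}$.

By the mean ergodic theorem, the average of $X$ over an interval of length $D\to\infty$ converges on $\mathrm{span}(\varphi_0,\varphi_h,\mathcal R)$ to its resonant part,

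$$\bar X=i(|y\rangle\langle\varphi_h|-|\varphi_h\rangle\langle y|).$$

The convergence is uniform in the position of the interval, and $\bar X$ preserves this finite-dimensional space.

Compare the true evolution with $e^{-i\lambda\bar Xt}$ by Duhamel's formula, and split the integral into intervals of length $D$. On each interval both evolutions vary by $O(\lambda D)$. The total error is thus $O(\lambda D)$ plus a term that vanishes as $D\to\infty$. Choose $D$ large and then $\lambda$ small.

Finally, convolve the rectangular time window with a real Schwartz function of unit integral and narrow spectrum. This turns $a$ into a pulse and changes it by $O(\lambda)$ in $L^1$. Its fluence and peak field are $O(\lambda)$. ∎

## Appendix D: The distant wave packet

### 1. Construction

Put $L=M^4$ and $\Gamma=\{x:\,||x|-R|\le L\}$. On the right half of $\Gamma$, let $g$ be proportional to $\cos^{4M}[\pi(x-R)/2L]$. Extend it with the parity of $\mathcal R$, set it to zero outside $\Gamma$, and normalize it.

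For $f$ supported in $\Gamma$ and $r\le4M$, define

$$|f|_r=\max_{j\le r}\,(L/8M)^j\|f^{(j)}\| .$$

On each half of $\Gamma$, the function $g$ is one period of a trigonometric polynomial with wave numbers at most $2\pi M/L$. It vanishes to order $4M$ at the ends. Parseval's identity gives $|g|_{4M}=1$.

Suppose that $q$ is analytic and bounded by $q_0$ within complex distance $L$ of $\Gamma$. Cauchy's estimates and Leibniz's rule give

$$|qf|_r\le q_0\sum_{i\ge0}(r/8M)^i\,|f|_r\le2q_0|f|_r .$$

In this neighborhood, $V+1/R=O(L/R^2)=O(M^{-6})$. Also $V(x+\lambda u(t))=O(1/R)$ for all complex $|\lambda|\le R/4$. Put $\mathcal H(t)=\frac12p^2+V(x+\lambda u(t))+1/R$. Since $(8M/L)^2=64M^{-6}$,

$$|(H_0+1/R)f|_{r-2}\le CM^{-6}|f|_r,\qquad |\mathcal H(t)f|_{r-2}\le CM^{-5}|f|_r. \tag{D1}$$

The first inequality and the spectral theorem give

$$\|(1-\Pi)f\|\le(2R)^M\|(H_0+1/R)^Mf\|\le(C/M)^M|f|_{2M}. \tag{D2}$$

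In particular, $\Pi g=g+O(e^{-M})$. We define

$$\xi=e^{-iH_0\tau}\Pi g/\|\Pi g\|\in\mathcal R .$$

### 2. Proof of Lemma 2

For $|t|\le\tau$, put

$$f_0=g,\qquad f_{j+1}(t)=-i\int_{-\tau}^t\mathcal H(t')f_j(t')\,dt',\qquad f=\sum_{j=0}^Mf_j .$$

These functions are supported in $\Gamma$ and are analytic for $|\lambda|\le R/4$. By (D1), $|f_j|_{4M-2j}\le(CM^{-3})^j$. Hence, for large $M$,

$$|f|_{2M}\le2,\qquad \|f-g\|\le CM^{-3}. \tag{D3}$$

The residual is $i\partial_tf-\mathcal Hf=-\mathcal Hf_M$. Its norm has time integral $O(e^{-M})$.

Now restrict to complex $|\lambda|\le M^{-2}$. Since $V'$ is analytic and bounded in $|\mathrm{Im}\,x|\le1/2$, we have $\|W\|\le C|\lambda|s(t)$. By (4), the exact propagators are analytic in $\lambda$ and bounded by a constant. Cauchy's estimates give

$$\|S_p\|\le CM^{2p}. \tag{D4}$$

By (4), the tails $|t|>\tau$ affect the evolution by $O(e^{-M})$. Duhamel's formula then shows that the solution with incoming state $\xi$ satisfies

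$$\Psi(t)=e^{i(t+\tau)/R}f(t)+O(e^{-M}),\qquad |t|\le\tau. \tag{D5}$$

Applying (D2) to $f(\tau)$ proves (5).

Under the additional hypothesis, energy conservation gives $\Pi S_p\Pi=0$ for odd $p\le p_0$. For even $p$, the vector $\Pi S_p\xi$ lies in $\mathcal R$. By (D4), the orders $p>p_0$ contribute at most $C(\lambda M^2)^{p_0+1}$. This proves (6). ∎

### 3. Proof of Lemma 3

Here $u=s\cos\omega t$. For odd $p\le M$, the set $\Sigma_p$ lies within $\omega/4$ of the odd multiples of $\omega$. The first assertion follows from (6) with $p_0=M$.

For $|\lambda|\le M^{-2}$, define the analytic function

$$\zeta(\lambda)=-\int w(t)\,\langle\Psi(t;\bar\lambda)|V'(x+\lambda u)|\Psi(t;\lambda)\rangle\,dt .$$

For real $\lambda$ it equals $\int Fw\,dt$.

Its Taylor coefficients of order $p<n$ vanish. Indeed, the order-$p$ term of $F$ is a superposition of expectation values, in $\xi$, of integrands of the form (3). Its spectrum lies in $\Sigma_p+[-1/R,1/R]$. For $p<n$ and large $M$, this set misses the spectrum of $w$.

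Define $\tilde\zeta$ in the same way, with $f$ in place of $\Psi$ and with integration over $|t|\le\tau$. By (D5) and the rapid decay of $w$, the difference $\zeta-\tilde\zeta$ is smaller than every power of $1/M$ on $|\lambda|\le M^{-2}$. By Cauchy's estimates, so are the coefficients of $\tilde\zeta$ of order $p<n$.

The function $\tilde\zeta$ is analytic on the larger disc $|\lambda|\le R/4$, where it is $O(R^{-2})$. On this disc, (D3) gives

$$\tilde\zeta(\lambda)=-\int_{-\tau}^{\tau}w\,\langle g|V'(x+\lambda u)|g\rangle\,dt+O(R^{-2}M^{-3}).$$

Its $n$th coefficient is therefore

$$-\frac{\langle g|V^{(n+1)}|g\rangle}{n!}\int_{-\tau}^\tau u^nw\,dt+O(R^{-n-2}M^{-3}).$$

At $\lambda=M^{-3}$, the higher orders sum to $O(\lambda^{n+1}R^{-n-3})$.

Since $n$ is odd, $V^{(n+1)}=-(n+1)!\,R^{-n-2}(1+o(1))$ on both halves of $\Gamma$. By dominated convergence,

$$\int_{-\tau}^\tau u^nw\,dt\to\int\rho\,\cos^n\omega t\,\cos n\omega t\,dt=2^{-n}.$$

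Thus $\zeta(M^{-3})=(n+1)2^{-n}M^{-3n}R^{-n-2}(1+o(1))=(1+o(1))Z$. ∎

## Appendix E: Proof of Lemma 4

A weak pulse excites level $h$ at a lower order than it ionizes the ground state. The next pulse, however, would ionize the population already excited. We therefore store that population in $\xi$ during each pulse.

### 1. The pump pulse

With the frequencies of Appendix B, put

$$u=\frac{s(t)}m\sum_{i=1}^m\cos\omega_it,\qquad \lambda=(M/N)^{1/(2m)},\qquad \delta=(\lambda M^2)^{m+1}.$$

For large $N$ we have $\lambda\le M^{-3}$ and $e^{-M}\le N^{-1}\le\delta$.

For $p\le m$, the set $\Sigma_p$ lies within $O(1/M)$ of the numbers $\ell\cdot\boldsymbol\omega$ of property (b). Energy conservation and (D4) therefore give

$$S[\lambda u]\varphi_0=\alpha\varphi_0+\beta\varphi_h+O(\delta), \tag{E1}$$

where $\alpha$ and $\beta$ are the exact matrix elements. Odd $p$ requires $\ell\ne0$, and then $\ell\cdot\boldsymbol\omega\ne0$ by (b). Hence (6) holds with $p_0=m$.

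The amplitude $\beta$ has no terms of order below $m$. Write $s(t)=\int\tilde s(\nu)e^{-i\nu t}d\nu$. At order $m$, property (b) forces each frequency to be absorbed exactly once, and no intermediate energy lies in the spectrum. The Dyson series gives

$$\langle\varphi_h|S_m|\varphi_0\rangle=\frac{-2\pi i}{(2m)^m}\int_{\sum\nu_i=\Delta}\mathcal A_h^{(m)}(\nu)\prod_{i=1}^m\tilde s(\nu_i-\omega_i)\,d\nu_1\cdots d\nu_{m-1}.$$

Since $\tilde s\ge0$ and its support shrinks to zero, this equals

$$-i(2m)^{-m}\big[\mathcal A_h^{(m)}(\boldsymbol\omega)+o(1)\big]\int s^m\,dt .$$

The integral tends to infinity, while $\delta=o(\lambda^m)$. By (a), $|\beta|\ge2\lambda^m$ for large $N$. Unitarity then gives

$$|\alpha|\le\exp(-2\lambda^{2m})=e^{-2M/N}. \tag{E2}$$

### 2. The cycles

Let $\mathcal P$ project on $\mathrm{span}(\varphi_0,\varphi_h)$, and put $z_0=\varphi_0$. Given $z_{k-1}$ in this span, with norm at most $1$, form a cycle from three pulses with recurrence gaps:

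1. Rotate $\varphi_h$ to $\xi$.
2. Apply the pump pulse. By (E1) and (6), the image of $z_{k-1}$ is now within $C\delta$ of $\mathrm{span}(\varphi_0,\varphi_h,\mathcal R)$.
3. Rotate its component in $\mathrm{span}(\varphi_h,\mathcal R)$ to a multiple of $\varphi_h$.

Take the errors of the rotations and gaps below $e^{-M}$. The cycle can be chosen with fluence below $1/2$ and peak field at most $CM^{-3}$. Let $S^{(k)}$ be its propagator, and put $z_k=\mathcal PS^{(k)}z_{k-1}$. Then

$$\|z_k\|^2\ge\|z_{k-1}\|^2-C\delta^2,\qquad \langle\varphi_0|z_k\rangle=\alpha\langle\varphi_0|z_{k-1}\rangle+O(e^{-M}).$$

The second relation uses (5) and the fact that the rotations fix $\varphi_0$. By (E2), $|\langle\varphi_0|z_N\rangle|\le e^{-2M}+C/N$. Hence

$$|\langle\varphi_h|z_N\rangle|\ge1-CN\delta^2\ge1-CM^{4m+6}N^{-1/m}. \tag{E3}$$

### 3. Removing the projections

The projections are replaced by a choice of delays, following the idea of Ref. [16]. Separate the cycles by gaps $2\pi q_k/\Delta$ with integer $q_k$. Up to a phase, the free evolution over a gap is $U^{q_k}$, where $U=\exp[-2\pi i(H_0-E_0)/\Delta]$.

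By (1), $E_0+2\Delta>0$. The fixed space of $U$ is therefore exactly $\mathrm{span}(\varphi_0,\varphi_h)$. By the mean ergodic theorem, the average of $U^q$ over $\bar q\le q<2\bar q$ tends strongly to $\mathcal P$ as $\bar q\to\infty$.

Average independently over the gaps. The mean of

$$\langle\varphi_h|S^{(N)}U^{q_{N-1}}S^{(N-1)}\cdots U^{q_1}S^{(1)}|\varphi_0\rangle$$

tends to $\langle\varphi_h|z_N\rangle$. Some choice of gaps has a modulus at least that of the mean. All gaps are long, so the concatenation error is arbitrarily small. Equation (E3) completes the proof. ∎

## Appendix F: Imposing the boundary conditions

Given a pulse $a$, put

$$a_T(t)=\sum_{k\in\mathbb Z}\big[a(t-T/2+2kT)+a(-t-T/2+2kT)\big].$$

This function is even and $2T$-periodic. By Poisson summation it is a cosine series with frequencies $j\pi/T\in B$.

The derivatives of $a$ are also $O(t^{-4})$, because $a$ equals its convolution with a suitable Schwartz function. On $[0,T]$, the function $a_T$ and its derivatives therefore differ from those of $a(t-T/2)$ by $O(T^{-4})$.

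Add to $\ddot a_T$ two cosine modes in $B$ with consecutive indices and coefficients $c',c''$. They contribute $c'+c''$ at $t=0$ and $\pm(c'-c'')$ at $t=T$. Coefficients of size $O(T^{-4})$ thus cancel both boundary values, and the field becomes admissible.

The total change in $a$ is $O(T^{-3})$ in $L^1$. At both ends of the interval, $\dot a_T=0$ and $a_T\to0$. The fluence, the peak field, the final ground-state population and the shifted signal $F$ therefore converge to those of the original pulse.

Finally, put $w_T(t)=w_N(t-T/2)+w_N(-t-T/2)$. Its cosine transform is supported where $f_C\ge1/2$, and $\int_0^\infty w_T^2\,dt\le2\|w_N\|_2^2$. Orthogonality of the cosine transform and the Cauchy–Schwarz inequality give

$$\Big(\int_0^TFw_T\,dt\Big)^2\le8J_{max}\|w_N\|_2^2 .$$

As $T\to\infty$, the integral on the left tends to $\int Fw_N\,dt$ for the original pulse. This proves (7). ∎

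## References

1. A. McPherson et al., J. Opt. Soc. Am. B **4**, 595 (1987); M. Ferray et al., J. Phys. B **21**, L31 (1988).
2. P. B. Corkum, Phys. Rev. Lett. **71**, 1994 (1993).
3. C. Winterfeldt, C. Spielmann and G. Gerber, Rev. Mod. Phys. **80**, 117 (2008).
4. D. Maslarova et al., arXiv:2611.14119 (2026).
5. I. Schaefer and R. Kosloff, Phys. Rev. A **86**, 063417 (2012).
6. J. Solanpää et al., Phys. Rev. A **90**, 053402 (2014).
7. A. Castro, A. Rubio and E. K. U. Gross, Eur. Phys. J. B **88**, 191 (2015).
8. I. Schaefer and R. Kosloff, *Optimization of high-order harmonic generation by optimal control theory: Ascending a functional landscape in extreme conditions*, arXiv:1906.08137 (2019).
9. A. D. Krupin, V. V. Strelkov and M. Yu. Ryabikin, arXiv:2606.30873 (2026).
10. A. Fring, V. Kostrykin and R. Schrader, J. Phys. B **29**, 5651 (1996).
11. W. C. Henneberger, Phys. Rev. Lett. **21**, 838 (1968). For HHG in this frame, see L. B. Madsen, arXiv:2106.08824 (2021).
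12. J. H. Hoogenraad, R. B. Vrijen and L. D. Noordam, Phys. Rev. A **50**, 4133 (1994).
13. E. A. Bleda, I. Yavuz, Z. Altun and T. Topcu, arXiv:1308.6305 (2013).
14. T. Chambrion, Automatica **48**, 2040 (2012).
15. M. Mirrahimi, Ann. Inst. H. Poincaré C **26**, 1743 (2009).
16. S. Boixo, E. Knill and R. D. Somma, *Eigenpath traversal by phase randomization*, arXiv:0903.1652 (2009).
17. T. Kato, Math. Ann. **162**, 258 (1966).
18. F. Cardoso and G. Vodev, Ann. Henri Poincaré **3**, 673 (2002); K. Datchev, Geom. Funct. Anal. **24**, 740 (2014).
19. J. Javanainen, J. H. Eberly and Q. Su, Phys. Rev. A **38**, 3430 (1988).
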